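\documentclass[twocolumn,nofootinbib,aps]{revtex4-2}
\usepackage{amsmath,amssymb,slashed}

\newcommand{\nb}{\bar n}
\newcommand{\nn}{\nonumber}
\newcommand{\cW}{\mathcal W}
\newcommand{\cB}{\mathcal B}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fA}{\mathfrak A}
\newcommand{\hd}[1]{\medskip\noindent\underline{\textbf{#1}}}

\begin{document}

\title{SCET in Light-Cone Gauge to All Orders: T-Wilson Lines as Birkhoff Factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Transverse Wilson lines $T$ at light-cone infinity extend Soft-Collinear Effective Theory (SCET) to singular gauges. The known construction is limited to leading power, excludes the light-cone gauge for ultra-soft gluons, and has been tested with the Mandelstam-Leibbrandt (ML) prescription only at one loop. We show that the ML prescription is a complete, ghost-free gauge fixing of non-abelian perturbation theory. In it the transverse field has only positive frequencies at one end of the light ray and only negative frequencies at the other. To all orders in the coupling, the two $T$-Wilson lines are then the Birkhoff factors of the infinite light-like Wilson line of a covariant gauge. We derive path-independent Feynman rules for them and classify the prescriptions that allow such a construction. We also obtain the SCET-I Lagrangian for singular gauges to all powers, and show that light-cone gauges can be imposed on collinear and (ultra-)soft gluons at once.
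\end{abstract}

\maketitle

Soft-Collinear Effective Theory (SCET)~\cite{SCET} describes energetic jets as an expansion in a small parameter $\lambda$. It has collinear fields for each light-like direction $n$, together with soft or ultra-soft (u-soft) fields, and each sector has its own gauge symmetry. The collinear fields are dressed with Wilson lines $W$ that run to infinity along a second light-like vector $\nb$, with $n\nb=2$. The dressed fields are invariant only under transformations that become trivial at infinity. This is enough in covariant gauges. It is not enough in the light-cone gauge (LCG) $\nb A=0$, where the transverse gluon field survives there.

Write $x=s\nb+tn+x_\perp$, so that $s\propto x^-$ and $t\propto x^+$, and let $A^{(\pm)}$ be the field at $s=\pm\infty$. The remedy known from QCD~\cite{BJY} is the link
\begin{align}
\label{eq:T}
T_\pm=P\exp\left[ig\int_{-\infty}^0 d\tau\; l\cdot A^{(\pm)}(t,x_\perp+\tau l)\right],
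\end{align}
where $l$ is a transverse vector. Idilbi and Scimemi introduced it in SCET~\cite{IS}. Garc\'ia-Echevarr\'ia, Idilbi and Scimemi~\cite{GIS} then derived leading-power quark Lagrangians for SCET-I and SCET-II that contain it. They concluded that the u-soft sector cannot be put in LCG, and they deferred the simultaneous use of LCG for soft and collinear gluons. Power corrections to the Lagrangians~\cite{BF,BH,CFSV} have been formulated with light-like lines alone.

A deeper gap concerns the pole $1/\nb k$ of the gluon propagator. Canonical quantization~\cite{Bassetto}, on which Ref.~\cite{GIS} relies, selects the Mandelstam-Leibbrandt (ML) prescription~\cite{ML},
\begin{align}
\label{eq:ML}
\frac1{[\nb k]}=\frac{\theta(nk)}{\nb k+i0}+\frac{\theta(-nk)}{\nb k-i0}\,.
\end{align}
As far as we know, the link has been studied with this prescription only at one loop~\cite{IS,CS,EIS,ABJT}. The link is independent of $l$ if the boundary field is flat~\cite{Gao}. But flatness is a non-linear condition, and it may conflict with the linear boundary condition that a prescription implies. Chirilli, Kovchegov and Wertepny~\cite{CKW} found such a conflict for the principal value. For ML they met a surface term depending on $nk$ and did not obtain a sub-gauge condition.

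In this work we show that the missing condition is
\begin{align}
\label{eq:gauge}
\nb A=0\,,\qquad P_-A_\perp^{(+)}=0\,,\qquad P_+A_\perp^{(-)}=0\,,
\end{align}
where $P_\pm=\theta(\pm i\partial_t)$. Our main result is that Eq.~\eqref{eq:gauge} can be reached in exactly one way, to all orders in $g$. The lines $T_\pm$ then solve a Riemann-Hilbert problem, and they supply exactly the difference between ML denominators and the covariant line $W$, for any number of gluons. We use this to extend the SCET-I Lagrangian of Ref.~\cite{GIS} to all powers of $\lambda$, gluons and u-soft quarks included, and to impose LCG in all sectors at once.

Results 1--3 below are proved as identities between functionals of the fields. Their consequence for Green functions uses the Faddeev-Popov procedure, under two standard assumptions that we state. Sec.~\ref{sec:L} treats QCD first and then the two effective theories. Sec.~\ref{sec:AC} gives the Feynman rules for $T$ and further applications.

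\section{T-Wilson lines to all orders in QCD and in the SCET Lagrangians}
\label{sec:L}

We take $iD=i\partial+gA$ and write $y=(t,x_\perp)$. The lower transverse components are $A_i$, $i=1,2$, and $l\cdot A=l^iA_i$. A wave $e^{-ikx}$ depends on $t$ as $e^{-i\nu t}$, and we call $\nu=nk$ its frequency.

Let $\fA$ be the algebra of smooth matrix functions of $y$ which, with all their derivatives, are square integrable in $t$, with norms that fall faster than any power of $|x_\perp|$. For $f=\int d\nu\, e^{-i\nu t}\hat f$ we put $\|f\|=\int d\nu\,|\hat f|$, so that $\|fh\|\le\|f\|\,\|h\|$. Frequencies add in a product. Hence $\fA_\pm=P_\pm\fA$ are subalgebras, and
\begin{align}
\label{eq:split}
\fA=\fA_+\oplus\fA_-\,.
\end{align}

We call a gluon field \emph{admissible} if it lies in $\fA$ at each $s$ and approaches limits $A^{(\pm)}(y)$, rapidly and with all derivatives, such that
\begin{align}
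\label{eq:flat}
\nb A^{(\pm)}=0\,,\qquad F_{12}^{(\pm)}=0\,.
\end{align}
We call it \emph{regular} if also $A_\perp^{(\pm)}=0$. Feynman vertices are multilinear in the fields, so they are fixed by their values on such test configurations.

An admissible gauge transformation $iD\to U\,iD\,U^{-1}$ has $\det U=1$ and $U-1\in\fA$, and it approaches arbitrary limits $U^{(\pm)}(y)$ in the same way. Like all Feynman boundary conditions, Eq.~\eqref{eq:gauge} refers to complexified fields. We therefore write $T^{-1}$ for what is usually called $T^\dagger$.

We first recall why flatness makes $T$ independent of $l$ (cf.\ Ref.~\cite{Gao}). Equation~\eqref{eq:T} solves $l\cdot D\,T=0$. For any transverse vector $m$, the matrix $Z=m\cdot D\,T$ obeys $l\cdot D\,Z=-ig\,l^im^jF_{ij}T=0$. It vanishes at the far end of the ray, so $Z=0$. Transport along a large arc tends to $1$, and therefore
\begin{align}
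\label{eq:Tprop}
igA_i^{(\pm)}=(\partial_iT_\pm)\,T_\pm^{-1}\,,\qquad \lim_{|x_\perp|\to\infty}T_\pm=1\,.
\end{align}
These two properties determine $T_\pm$ without reference to $l$. They also give $T_\pm\to U^{(\pm)}T_\pm$.

Let $W_\pm$ solve $\nb D\,W_\pm=0$ with $W_\pm=1$ at $s=\pm\infty$. Since $W_\pm\to UW_\pm (U^{(\pm)})^{-1}$, the covariant combination is\footnote{Ref.~\cite{GIS} writes the factors in the opposite order. The two forms agree in regular gauges and in LCG, where one factor is $1$.}
\begin{align}
\label{eq:cW}
\cW_\pm=W_\pm T_\pm\,,\qquad \cW_\pm\to U\,\cW_\pm\,.
\end{align}
Order by order in $g$, every admissible field is made regular by
\begin{align}
\label{eq:toreg}
U^{-1}=\exp\left[h\ln T_++(1-h)\ln T_-\right],
\end{align}
where $h(s)$ is a smooth step from $0$ to $1$.

\hd{The ML gauge.}
For a regular field let $V(y)=W_-|_{s=+\infty}$ be the Wilson line along the whole light ray.

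\smallskip
\noindent\textbf{Result 1.} \emph{Let $A$ be regular. To all orders in $g$ there is exactly one admissible $\Omega$ for which the field $A'$, defined by $iD'=\Omega^{-1}iD\,\Omega$, obeys Eq.~\eqref{eq:gauge}. In momentum space, with $K_j=k_1+\dots+k_j$,}
\begin{align}
\label{eq:Omega}
\Omega=\sum_{m\ge0}(-g)^m\,\frac{\nb A(k_m)\cdots\nb A(k_1)}{[\nb K_m]\cdots[\nb K_1]}\,.
\end{align}
\emph{The links $T_\pm$ of $A'$ and the lines $W_\pm$, $V$ of $A$ satisfy}
\begin{align}
\label{eq:WOT}
W_\pm&=\Omega\,T_\pm\,,\\
\label{eq:Birk}
V&=T_+^{-1}\,T_-\,,\qquad T_\pm\in1+\fA_\pm\,.
\end{align}
\emph{The series converges if $\kappa=g\sup_{x_\perp}\int ds\,\|\nb A\|<1$.}
\smallskip

The first step of the proof is the equivalence
\begin{align}
\label{eq:equiv}
A_\perp'^{(\pm)}\in\fA_\pm\;\Leftrightarrow\;T_\pm\in1+\fA_\pm\;\Leftrightarrow\;T_\pm^{-1}\in1+\fA_\pm\,.
\end{align}
The last two statements are equivalent because $\det T_\pm=1$, so that the inverse is a polynomial in the matrix elements. The first implies the second because each term of Eq.~\eqref{eq:T} is an integral of products of elements of $\fA_\pm$. The converse follows from Eq.~\eqref{eq:Tprop}.

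The links of $A$ are $1$, so those of $A'$ are $T_\pm=(\Omega^{(\pm)})^{-1}$. By Eq.~\eqref{eq:equiv}, the conditions \eqref{eq:gauge} on $A'$ are then equivalent to a \emph{linear} problem for $\Omega$:
\begin{align}
\label{eq:lin}
\partial_s\Omega=ig\,\nb A\,\Omega\,,\qquad P_\mp\big(\Omega^{(\pm)}-1\big)=0\,.
\end{align}
We integrate the $P_+$ part of the differential equation from $-\infty$ and the $P_-$ part from $+\infty$. This turns Eq.~\eqref{eq:lin} into the equivalent equation
\begin{align}
\label{eq:int}
\Omega&=1+ig\,G(\nb A\,\Omega)\,,\nn\\
Gf&=\int_{-\infty}^s ds'\,P_+f-\int_s^{\infty}ds'\,P_-f\,.
\end{align}
Iteration gives its only solution as a series in $g$. In momentum space $G=i/[\nb k]$, so this solution is Eq.~\eqref{eq:Omega}.

We must check that $\det\Omega=1$. Since $\nb A$ is traceless, $\det\Omega$ does not depend on $s$. At $s=+\infty$ the function $\det\Omega-1$ has only positive frequencies, and at $s=-\infty$ only negative ones. Hence it vanishes.

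For convergence, note that $\|P_+f\|+\|P_-f\|=\|f\|$, so $\|Gf\|\le\int ds\,\|f\|$. The $m$-th term is thus bounded by $\kappa^m$, and a derivative of fixed order costs only a constant times a power of $m$. Equation~\eqref{eq:int} then shows that the sum is admissible.

Finally, $\Omega T_\pm$ solves the same differential equation as $W_\pm$ and equals $1$ at $s=\pm\infty$. This is Eq.~\eqref{eq:WOT}. Taking the lower sign at $s=+\infty$ gives Eq.~\eqref{eq:Birk} and completes the proof.

Equation~\eqref{eq:Birk} is a Birkhoff factorization: $T_+$ is analytic in the lower half of the $t$ plane and $T_-$ in the upper half. The mathematics of such factorizations is classical~\cite{Birkhoff}. What is new here is that the factors are the $T$-Wilson lines. Applying $P_+$ to $T_+V-1=T_--1$ gives the usual recursion,
\begin{align}
\label{eq:rec}
T_+=1-P_+\left[T_+(V-1)\right].
\end{align}
With $\Lambda_\pm=P_\pm\ln V$, its solution begins as
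\begin{align}
\ln T_+=-\Lambda_++\tfrac12P_+[\Lambda_+,\Lambda_-]+\dots
\end{align}
For one gluon, Eq.~\eqref{eq:WOT} reduces to
\begin{align}
\frac1{\nb k-i0}=\frac1{[\nb k]}+2\pi i\,\theta(nk)\,\delta(\nb k)\,,
\end{align}
which is the identity behind the one-loop cancellation of Refs.~\cite{IS,CS}.

\hd{Other prescriptions.}
Consider the boost-invariant family
\begin{align}
\label{eq:C}
\frac{C}{\nb k+i0}+\frac{1-C}{\nb k-i0}\,,\qquad C=c_+P_++c_-P_-\,,
\end{align}
with constants $c_\pm$. It contains all the prescriptions studied in Ref.~\cite{IS}. Put $e=\int ds\,\nb A$. Gauging away $\nb A$ with Eq.~\eqref{eq:C} gives, at lowest order,
\begin{align}
\label{eq:low}
A_i'^{(+)}=-C\,\partial_ie\,,\qquad A_i'^{(-)}=(1-C)\,\partial_ie\,.
\end{align}
The boundary condition that belongs to the prescription is therefore
\begin{align}
\label{eq:bcC}
(1-C)A_\perp'^{(+)}+C\,A_\perp'^{(-)}=0\,.
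\end{align}

\smallskip
\noindent\textbf{Result 2.} \emph{For $SU(N)$, every regular field can be brought to LCG with Eq.~\eqref{eq:bcC}, to all orders in $g$, if and only if $C$ is $0$, $1$, $P_+$ or $P_-$.}
\smallskip

In these four cases the proof of Result 1 applies, since it needs only a splitting \eqref{eq:split} into two subalgebras. Conversely, assume Eq.~\eqref{eq:bcC}. At lowest order $A_i'^{(+)}-A_i'^{(-)}=-\partial_ie$, so Eq.~\eqref{eq:low} follows. Now take the curl of Eq.~\eqref{eq:bcC} and use $\partial_1A_2-\partial_2A_1=ig[A_1,A_2]$ at both ends:
\begin{align}
(1-C)\big[A_1'^{(+)},A_2'^{(+)}\big]+C\big[A_1'^{(-)},A_2'^{(-)}\big]=0\,.
\end{align}
At lowest order this is quadratic in $e$, so it holds for complex $e$ if it holds for all hermitian $e$. For $e\in\fA_\pm$ every $C$ acts as the number $c_\pm$, and we get
\begin{align}
c_\pm(1-c_\pm)\,[\partial_1e,\partial_2e]=0\,.
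\end{align}
The commutator is non-zero for suitable $e$, so $c_\pm\in\{0,1\}$, as claimed.

The case $c_\pm=\frac12$ is the conflict found in Ref.~\cite{CKW}. The survivors are the advanced and retarded prescriptions, ML, and its complex conjugate.

\hd{Green functions.}
We now use Eq.~\eqref{eq:gauge} as a Faddeev-Popov condition. We assume a regulator that respects gauge invariance. As in Refs.~\cite{BJY,IS,GIS}, we also assume that the fields are regular in a covariant gauge, so that $T_\pm=1$ there.

By Result 1 and Eq.~\eqref{eq:toreg}, the condition meets each orbit once in perturbation theory. The Faddeev-Popov identity then says that invariant operators have the same correlators as in a covariant gauge. What must be computed is the determinant and the propagator.

Since $T_\pm$ involves only $l\cdot A^{(\pm)}$, Eq.~\eqref{eq:equiv} reduces the boundary conditions to the single equation
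\begin{align}
P_-\,l\cdot A^{(+)}+P_+\,l\cdot A^{(-)}=0\,.
\end{align}
Write an infinitesimal gauge parameter as $\omega=G\sigma+\omega_0(y)$. The variation of $\nb A$ is $\sigma$, so the Faddeev-Popov operator is triangular. Its determinant is that of
\begin{align}
\label{eq:M}
M\omega_0=l\cdot\partial\,\omega_0&-igP_-\big[l\cdot A^{(+)},\omega_0\big]\nn\\
&-igP_+\big[l\cdot A^{(-)},\omega_0\big]\,.
\end{align}
The field dependence of $\ln\det M$ is a sum of closed ghost loops. The ghost propagator $1/l\cdot\partial$ conserves the frequency $\nu$. The first vertex raises $\nu$ and requires the result to be negative. The second lowers $\nu$ and requires the result to be positive. Thus \emph{every vertex decreases} $|\nu|$, no loop can close, and the determinant is a constant.

At $g=0$ the representative of the orbit of a regular field is $A'_\mu=A_\mu-k_\mu\,\nb A/[\nb k]$. It depends only on the orbit, so we may compute its two-point function in Feynman gauge. Using $\nb^2=0$, and the fact that $1/[\nb k]$ is odd in $k$, we find
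\begin{align}
\label{eq:prop}
D_{\mu\nu}=\frac{-i}{k^2+i0}\left(g_{\mu\nu}-\frac{k_\mu\nb_\nu+\nb_\mu k_\nu}{[\nb k]}\right).
\end{align}
So Eq.~\eqref{eq:gauge} yields the ML Feynman rules, with no ghosts in the bulk or on the boundary.

As a check, both poles of Eq.~\eqref{eq:prop} in $\nb k$ lie below the real axis for $nk>0$ and above it for $nk<0$. Positive frequencies therefore travel only towards $s=+\infty$, and negative ones towards $s=-\infty$. The surface term examined in Ref.~\cite{CKW} is an integral over $t$ of $A_\perp^{(\pm)}$ times a boundary value of the propagator. Under Eq.~\eqref{eq:gauge} the two factors have frequencies of the same sign, and the integral vanishes.

\hd{SCET-I.}
Collinear momenta and gluon fields scale as $(\nb k,nk,k_\perp)\sim(1,\lambda^2,\lambda)$, and all u-soft components scale as $\lambda^2$. The u-soft fields are expanded about $x_n=tn$. We define
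\begin{align}
id^\mu=i\partial^\mu+\frac{\nb^\mu}2\,g\,nA_{us}(x_n)\,,\qquad i\hat D=id+gA_n\,.
\end{align}
The homogeneous gauge symmetries~\cite{BF} are as follows. A collinear transformation acts as $\xi\to U\xi$ and $i\hat D\to Ui\hat DU^{-1}$, and leaves the u-soft fields unchanged. A u-soft transformation acts on $A_{us}$ and on the u-soft quark $q$ as in QCD. It acts on the collinear fields as $\xi\to u\xi$ and $A_n\to uA_nu^{-1}$, where $u=U_{us}(x_n)$. We now allow any admissible $U$, and we do not require $U_{us}$ to be trivial at infinity.

Let $\cW$ be either line of Eq.~\eqref{eq:cW}, built from $A_n$. Let $R$ be the straight u-soft Wilson line from $x_n$ to $x$. We set
\begin{align}
\label{eq:blocks}
\chi&=\cW^{-1}\xi\,,& g\cB&=\cW^{-1}i\hat D\,\cW-id\,,\nn\\
\hat q&=R^{-1}q\,,& ga&=R^{-1}iD_{us}R-id\,,
\end{align}
and $\Pi=id+ga+g\cB$. Note that $\nb\cB=0$. With $z=x-x_n$, Eqs.~(19)--(22) of Ref.~\cite{BF} give
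\begin{align}
\label{eq:a}
na&=\sum_{m\ge0}\frac{z^\rho n^\sigma}{(m+1)!}\big[(zD_{us})^mF^{us}_{\rho\sigma}\big](x_n)\,,\nn\\
a_\sigma&=\sum_{m\ge0}\frac{z^\rho}{m!\,(m+2)}\big[(zD_{us})^mF^{us}_{\rho\sigma}\big](x_n)\,.
\end{align}
The second line holds for the $\nb$ and transverse components, and $z$ is not differentiated. Each term has a definite power, with $z_\perp D_{us}\sim\lambda$ and $s\,\nb D_{us}\sim\lambda^2$. The field $\hat q$ has a similar expansion. Both $W$ and $T$ are of order $\lambda^0$.

\smallskip
\noindent\textbf{Result 3.} \emph{Each order in $\lambda$ of}
\begin{align}
\label{eq:LI}
\mathcal L_I={}&\bar\chi\,n\Pi\,\frac{\slashed\nb}2\,\chi+g\,\bar\chi\slashed\cB\hat q+g\,\bar{\hat q}\slashed\cB\chi\nn\\
&-\big(\bar\chi\slashed\Pi_\perp+g\bar{\hat q}\slashed\cB_\perp\big)\frac{\slashed\nb}2\frac1{\nb\Pi}\big(\slashed\Pi_\perp\chi+g\slashed\cB_\perp\hat q\big)\nn\\
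&+\frac1{2g^2}\,{\rm tr}\,[\Pi_\mu,\Pi_\nu][\Pi^\mu,\Pi^\nu]+\bar q\,i\slashed D_{us}q
\end{align}
\emph{is invariant under both enlarged symmetries. To all orders in $g$, $\mathcal L_I$ is the only invariant extension of the regular-gauge Lagrangian of Ref.~\cite{BF}. The ML gauges $\nb A_n=0$ and $nA_{us}=0$ can be imposed together without affecting the power counting.}
\smallskip

Here $1/\nb\Pi$ is expanded in $\nb a$, and $1/i\partial_s$ is an integration along $s$ at fixed $y$.

To derive Eq.~\eqref{eq:LI} we follow Ref.~\cite{BF}. In the QCD Lagrangian take the covariant derivative $R\,\Pi R^{-1}$ and the quark field $R(\chi+\eta+\hat q)$, with $\slashed n\chi=\slashed\nb\eta=0$. Drop the quark terms that contain just one of $\chi$, $\eta$, $\cB$, since they violate momentum conservation~\cite{BF,BH}. The equation of motion of $\eta$ is then
\begin{align}
\eta=-\frac1{\nb\Pi}\frac{\slashed\nb}2\big(\slashed\Pi_\perp\chi+g\slashed\cB_\perp\hat q\big)\,,
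\end{align}
and substituting it gives Eq.~\eqref{eq:LI}. For $\cW=W_-$ this is the all-order Lagrangian in Eqs.~(6) and (32) of Ref.~\cite{BF}, after the redefinition (16) of that paper.

By Eq.~\eqref{eq:cW}, all four quantities in Eq.~\eqref{eq:blocks} are invariant under collinear transformations. For a u-soft transformation, note that the whole path of $\cW$, including its transverse part, lies at one value of $t$. Every field on it is conjugated by the same matrix $u$, so $\cW\to u\cW u^{-1}$. The line $R$ is finite, so $R\to U_{us}(x)Ru^{-1}$ however $U_{us}$ behaves at infinity. Hence $\chi$ and $\hat q$ are multiplied by $u$, while $d$, $a$ and $\cB$ are conjugated by it. This holds term by term in Eq.~\eqref{eq:a}. Since $u$ commutes with $1/i\partial_s$, each order of Eq.~\eqref{eq:LI} is invariant. Uniqueness follows from Eq.~\eqref{eq:toreg}, because an invariant functional is fixed by its values on regular fields.

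To reach the double LCG, first apply Result 1 to $A_{us}$, with $n\leftrightarrow\nb$ and $s\leftrightarrow t$. The matrix $\Omega_{us}$ is built from ratios $nA_{us}/[nK]\sim\lambda^0$ and carries only u-soft momenta. It is therefore a u-soft transformation of the kind just considered. It conjugates $A_n$ by a function of $t$ with bounded derivatives, which keeps $A_n$ admissible. Next apply Eq.~\eqref{eq:toreg} and Result 1 to $A_n$. This step depends only on $\nb A_n$ and $A_{n\perp}$, and it does not change $A_{us}$. This proves Result 3.

The order of the two steps matters, because conjugation by $u(t)$ does not commute with $P_\pm$. Since $A_{us}$ is inert in the second step, the joint Faddeev-Popov operator is block triangular. Its diagonal blocks reduce to Eq.~\eqref{eq:M}, so the double LCG is also ghost free.

At leading power the collinear quark part of Eq.~\eqref{eq:LI} is
\begin{align}
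\label{eq:L0}
\bar\xi\Big(in\hat D+i\slashed D_{n\perp}\cW\frac1{i\partial_s}\cW^{-1}i\slashed D_{n\perp}\Big)\frac{\slashed\nb}2\xi\,,
\end{align}
which is the SCET-I Lagrangian of Ref.~\cite{GIS}. The link cancels here, because it does not depend on $s$. It becomes indispensable at order $\lambda$, where the quark terms are
\begin{align}
\label{eq:L1}
g\,\bar\chi\,x_\perp^\mu n^\nu F^{us}_{\mu\nu}\frac{\slashed\nb}2\chi+g\,\bar\chi\slashed\cB_\perp q+g\,\bar q\slashed\cB_\perp\chi\,.
\end{align}
In LCG, $\chi=T_\pm^{-1}\xi$ and $\cB_\perp=T_\pm^{-1}(A_{n\perp}-A_{n\perp}^{(\pm)})T_\pm$. Without $T$, a residual transformation $U(y)$ would replace $F^{us}$ by $U^{-1}F^{us}U$ in Eq.~\eqref{eq:L1}.

Result 3 differs from the conclusion of Ref.~\cite{GIS} that a u-soft link breaks the power counting. The reason is that the multipole expansion fixes only the \emph{end point} of the link. The link $T_{us}$ itself extends over a distance $\lambda^{-2}$ in a field of size $\lambda^2$, so it is homogeneous and of order one. The decoupling transformation~\cite{SCET} becomes
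\begin{align}
\label{eq:BPS}
\xi=\cY\xi^{(0)}\,,\quad A_n=\cY A_n^{(0)}\cY^{-1}\,,\quad \cY=(Y_nT_{us})(x_n)\,,
\end{align}
where $Y_n$ is the u-soft line along $n$. It acts on the collinear fields as $u$ does, and $nd\,\cY=0$. In Eq.~\eqref{eq:LI} it therefore replaces $d$ by $\partial$, $a$ by $\cY^{-1}a\cY$, and $\hat q$ by $\cY^{-1}\hat q$. For $nA_{us}=0$, $\cY=T_{us}$ is a constant matrix. It drops out of Eq.~\eqref{eq:L0}, but it remains in the currents.

\hd{SCET-II.}
Here soft momenta scale as the collinear $k_\perp$. Result 1 applies to the soft field with $n\leftrightarrow\nb$, and the soft line $S_n$ becomes $S_nT_{sn}$.

In the gauge $nA_s=0$, Ref.~\cite{GIS} couples the collinear fields to the transverse soft boundary field $b(x_\perp)$, taken at $s=0$, through $iD=i\partial+gA_n+gb$. By Eq.~\eqref{eq:Tprop}, $i\partial+gb=T_{sn}\,i\partial\,T_{sn}^{-1}$ with $T_{sn}=T_{sn}(x_\perp)$. The fields
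\begin{align}
\xi^{(0)}=T_{sn}^{-1}\xi\,,\qquad A_n^{(0)}=T_{sn}^{-1}A_nT_{sn}
\end{align}
thus have a leading-power collinear Lagrangian without soft gluons.

The matrix $T_{sn}$ does not depend on $s$ or $t$, so conjugation by it commutes with $P_\pm$. Hence Eq.~\eqref{eq:gauge} holds for $A_n$ if and only if it holds for $A_n^{(0)}$. We can impose it on $A_n^{(0)}$ by Result 1 without touching the soft field. If $T_n^{(0)}$ is the link of $A_n^{(0)}$, then $T_{sn}T_n^{(0)}$ solves Eq.~\eqref{eq:Tprop} for the total field $A_n+b$. With both gauges fixed, the quark jet is therefore
\begin{align}
\chi=\big(T_n^{(0)}\big)^{-1}\,T_{sn}^{-1}\,\xi\,.
\end{align}
This is the case deferred in Ref.~\cite{GIS}, now to all orders in $g$.

Operators that couple the sectors, such as the Glauber Lagrangian~\cite{RS} and its power corrections~\cite{CFSV}, are written with fields dressed by $W_n$ and $S_n$. By Eq.~\eqref{eq:cW}, these building blocks become invariant in singular gauges after $W_n\to W_nT_n$ and $S_n\to S_nT_{sn}$.

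\section{Applications and conclusions}
\label{sec:AC}

Jet functions, beam functions and transverse-momentum dependent distributions are obtained from correlators of $\chi$ and $\cB_\perp$. Equation~\eqref{eq:WOT} gives
\begin{align}
T_\pm^{-1}\xi'=T_\pm^{-1}\Omega^{-1}\xi=W_\pm^{-1}\xi\,,
\end{align}
and likewise for $\cB_\perp$. Under the two assumptions of Sec.~\ref{sec:L}, the ML rules with $T$ therefore reproduce the covariant correlators at every loop order. By Result 3 this includes any number of insertions of the subleading SCET-I Lagrangians. If a rapidity regulator is needed, it too must respect gauge invariance.

For calculations in LCG one wants $T$ without a path and without a limit $s\to\infty$. The Gauss law provides this. Its use at infinity goes back to Refs.~\cite{BJY,Gao}. At leading power it reads
\begin{align}
-\tfrac12\partial_s^2\,nA+\partial_s\partial_iA_i-ig[A_i,\partial_sA_i]=-gj\,,
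\end{align}
where $j=\mathsf t^c\,(\bar\xi\slashed\nb\,\mathsf t^c\xi)$ and $\mathsf t^c$ are the color generators. This is the field equation of $nA$, so it has no contact terms with operators made of $\xi$ and $A_\perp$. Integration over $s$ gives
\begin{align}
\partial_i\big(A_i^{(+)}-A_i^{(-)}\big)&=-g\rho\,,\nn\\
\rho(y)&=\int ds\,\big(j-i[A_i,\partial_sA_i]\big)\,.
\end{align}
Equation~\eqref{eq:gauge} separates the two ends: $\partial_iA_i^{(\pm)}=\mp gP_\pm\rho$. With Eq.~\eqref{eq:Tprop} and $\nabla^2=\partial_i\partial_i$ we obtain
\begin{align}
\partial_i\big[(\partial_iT_\pm)T_\pm^{-1}\big]=\nabla^2\phi_\pm\,,\qquad \phi_\pm=\mp\frac{ig^2}{\nabla^2}P_\pm\rho\,.
\end{align}
This has the form of the equation for the classical field of a fast nucleus~\cite{MV}, with a frequency-projected source. Multiplying by $T$ from the right, and dropping the labels $\pm$, we get
\begin{align}
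\label{eq:rules}
T&=1+\frac1{\nabla^2}\big[(\nabla^2\phi)\,T+(\partial_iT)\,T^{-1}\partial_iT\big]\nn\\
&=1+\phi+\frac{\partial_i}{\nabla^2}\big[(\partial_i\phi)\,\phi\big]+O(\phi^3)\,.
\end{align}
Iteration generates all the vertices of $T$ from the color charge density $\rho$. As a check, in Feynman gauge $\int ds\,\nb A=g\nabla^{-2}\rho$ at lowest order. Equation~\eqref{eq:rec} then also gives $T_+=1+\phi_++\dots$

Beyond this order, Eq.~\eqref{eq:rules} is not the iteration of the one-loop rule of Ref.~\cite{IS}. Using that rule for every gluon amounts to setting $igA_i^{(\pm)}=\partial_i\phi_\pm$ in Eq.~\eqref{eq:T}. The coefficient of $\phi(k_1)\phi(k_2)$ would then be $l\cdot k_1/l\cdot K$, where $K=k_1+k_2$ and all vectors are Euclidean and transverse. In Eq.~\eqref{eq:rules} it is $k_1\cdot K/K^2$. With $p\wedge p'=p_1p'_2-p_2p'_1$, the difference is
\begin{align}
\frac{l\cdot k_1}{l\cdot K}-\frac{k_1\cdot K}{K^2}=\frac{(l\wedge K)\,(k_1\wedge k_2)}{(l\cdot K)\,K^2}\,.
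\end{align}
It is odd under $k_1\leftrightarrow k_2$ and so multiplies a color commutator. The iterated rule would thus give a path-dependent link at order $g^4$. Equation~\eqref{eq:rules} supplies the correct vertex.

For soft functions, start from a rapidly decreasing (u-)soft field and go to the ML gauge $nA=0$. The matrix $\Omega$ now tends to $1$ as $|s|\to\infty$, hence along every light-like direction $n_j$ other than $n$. The lines in those directions become $\Omega^{-1}Y_j$. By Eq.~\eqref{eq:WOT}, the completed line along $n$ becomes $T=\Omega^{-1}Y_n$. The common factor $\Omega^{-1}$ cancels in a color-singlet current with any number of jets. Omitting $T$ would amount to using $\Omega$ in place of $Y_n$, that is, $1/[nk]$ in place of $1/(nk\mp i0)$. The u-soft link is therefore needed already at leading power.

Result 1 cannot be extended to all strong fields. Suppose that at some $x_\perp$ we have $V={\rm diag}(\beta,\beta^{-1})$ with $\beta=(t-i)/(t+i)$. A regular field with this $V$ exists, because $SU(2)$ is simply connected. Here $\beta^{-1}-1$ has positive frequencies and $\beta-1$ has negative ones. The second columns $v_\pm$ of $T_\pm$ would obey $\beta^{-1}v_+=v_-$. By Eq.~\eqref{eq:split} both sides would equal the constant column $(0,1)$. Then $v_+=(0,\beta)$, which contradicts $T_+\in1+\fA_+$. Such a field has no ML representative. Equation~\eqref{eq:LI} and its invariance are unaffected, but a non-perturbative use of the ML gauge would have to account for these fields.

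In conclusion, the ML light-cone gauge is defined by the boundary condition \eqref{eq:gauge}, which is consistent with the non-abelian theory to all orders in $g$. Its $T$-Wilson lines are the Birkhoff factors of the light-like Wilson line, and their vertices follow from Eq.~\eqref{eq:rules}. With these lines the SCET-I Lagrangian holds in regular and singular gauges at every power, and both SCET-I and SCET-II admit LCG in the collinear and soft sectors together.

\end{document}
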